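\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Exact Entanglement Thermodynamics and Stability of the Generalized Charged BTZ Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the entanglement thermodynamics of static charged BTZ black holes exactly in the mass, the charge and the length $\gamma$ of the boundary interval, for any nonlinear electrodynamics with a Maxwell limit. The vacuum-subtracted holographic entropy obeys $dE=T_e\,d\bar S+\Phi_e\,dQ-P\,d\gamma$. Here $P$ is the ordinary thermal pressure, while $T_e$ and $\Phi_e$ are averages of local bulk fields with a common positive weight. We prove that $T_e$ decreases strictly to the Hawking temperature as the interval grows. We also prove that the entropy is strictly concave in the energy at fixed charge, so that every interval has a positive heat capacity. The null energy condition alone does not imply this. Near extremality $T_e$ follows a crossover function which is the same for all these theories. At extremality $s\,T_e\gamma^2\to 2\pi c/3$, where $s$ is the entropy density and $c$ is the central charge.
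\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the AdS/CFT correspondence \cite{mal}, the entanglement entropy of a boundary region is measured by the area of a minimal surface in the bulk \cite{rt}. For a small region, the entropy added by an excitation is proportional to the added energy, and the ratio defines an entanglement temperature \cite{bntu}. Pressure and chemical potential terms can be included \cite{aan,wong}, and the relation is explained by the vanishing of the relative entropy at first order \cite{bchm}. It is much less clear how much of thermodynamics survives when the region is not small.

Hosseini Mansoori, Mirza, Davoudi Darareh and Janbaz \cite{src} studied this question for the generalized charged BTZ black holes \cite{hendi}, which are sourced by Born--Infeld, exponential or logarithmic nonlinear electrodynamics (NLED). They expanded the holographic entanglement entropy (HEE) to second order in the mass and the charge, and absorbed the corrections into a modified temperature. Charged branes in higher dimensions have likewise been treated by expansions in limiting regimes \cite{cms,kp}. For boosted branes, Maulik and Singh \cite{ms} reached third order. They suggested that the resummed temperature tends to the Hawking temperature, and noted that their series does not establish this.

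Several nonperturbative results are also known. The closest to ours is that of Ghosh and Mishra \cite{gm}, who derived a differential first law at all sizes for the uncharged rotating BTZ black hole, where the HEE is an elementary function. For neutral branes, Refs.~\cite{kimpark,sgs1,sgs2} define a generalized temperature through the ratio of energy to entropy and follow it to the thermal regime, and Ref.~\cite{sgs2} lists a differential law for black holes as an open problem. The thermal limit of large regions has recently been studied in Gauss--Bonnet gravity \cite{alp} and in field theory at finite density \cite{jrr}. For the horizon itself, Hull \cite{hull} has shown that BTZ black holes in NLED have no critical points.

In this paper we treat charged BTZ black holes, for which no closed form of the HEE is available, without any expansion and for a general NLED Lagrangian. Any smooth entropy function satisfies some differential identity, so the real questions are what the coefficients are and whether they behave as thermodynamic variables. We find the coefficients in Eqs.~(\ref{firstlaw})--(\ref{coeffs}). We prove that they flow monotonically to their horizon values, Eqs.~(\ref{mono})--(\ref{limits}), and we find their universal behavior near extremality, Eqs.~(\ref{cross}) and (\ref{third}). Our main inequality, Eq.~(\ref{main}), shows that the heat capacity at fixed charge is positive for every interval in every such black hole. We know of no earlier proof of monotonicity or stability at all sizes in a charged background. As a by-product, we correct the charge term of Ref.~\cite{src}.

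Section \ref{bh} collects the properties of the solutions that we need, and Section \ref{hee} computes the HEE. The first law is derived in Section \ref{law}. Sections \ref{flow} and \ref{stab} deal with the flow of the temperature and with stability. We conclude in Section \ref{concl}.

\section{Generalized charged BTZ black hole}\label{bh}

We set the AdS length to one, so that $c=3/2G$, and start from the action
\begin{equation}
I=\frac{1}{16\pi G}\int d^3x\sqrt{-\det g_{\mu\nu}}\,\left[R+2+\cL(\cF)\right],\qquad \cF=F_{\mu\nu}F^{\mu\nu},
\end{equation}
where $\cL$ is smooth and $\cL=-\cF+O(\cF^2)$. The static solutions with a radial electric field $\cE$ have $\cF=-2\cE^2$ and
\begin{equation}\label{metric}
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2dx^2 .
\end{equation}
We take $x$ to be noncompact. The field equations reduce to \cite{hendi,hull}
\begin{equation}\label{eom}
D\equiv-\cL'(\cF)\,\cE=\frac qr,\qquad f'=2r\,[1-H(D)],\qquad H\equiv2\cE D-\frac{\cL}{2}.
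\end{equation}
Our only further assumption is that the first equation has a smooth solution $\cE(D)$, with $\cE(0)=0$, for the values of $D$ reached on and outside the horizon. Differentiating $D(\cE(D))=D$ shows that $\cE'(D)$ never vanishes. Since $\cE'(0)=1$ and $d\cL=4D\,d\cE$, we have
\begin{equation}\label{const}
\cE'(D)>0,\qquad H'(D)=2\cE(D),\qquad \cE(D)=D-\eta D^3+O(D^5)
\end{equation}
for some constant $\eta$. Maxwell theory satisfies the assumption. So do the three models of Refs.~\cite{hendi,src}, for every value of the nonlinearity parameter $\beta$:
\begin{equation}\label{models}
\begin{array}{llll}
\cL=4\beta^2\big(1-\sqrt{1+\cF/2\beta^2}\big),\quad & \cE=D/\Gamma, & \eta=1/2\beta^2\quad & \text{(BINEF)},\\[3pt]
\cL=\beta^2\big(e^{-\cF/\beta^2}-1\big), & \cE=De^{-L_w/2}, & \eta=2/\beta^2 & \text{(ENEF)},\\[3pt]
\cL=-8\beta^2\ln\big(1+\cF/8\beta^2\big), & \cE=2D/(1+\Gamma),\quad & \eta=1/4\beta^2 & \text{(LNEF)},
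\end{array}
\end{equation}
where $\Gamma=\sqrt{1+D^2/\beta^2}$ and $L_we^{L_w}=4D^2/\beta^2$.

The metric function and the electrostatic potential are
\begin{align}
f(r)&=r^2-M-2q^2\ln r+2\int_r^\infty \tilde r\left[H(q/\tilde r)-\frac{q^2}{\tilde r^2}\right]d\tilde r,\label{f}\\
\Phi(r)&=-q\ln r+\int_r^\infty\left[\cE(q/\tilde r)-\frac q{\tilde r}\right]d\tilde r .
\end{align}
In our units $M$ and $q$ are the parameters $\kappa$ and $\lambda$ of Ref.~\cite{src}. These expressions give $\Phi'=-\cE$ and
\begin{equation}\label{vary}
\partial_Mf=-1,\qquad \partial_qf=4\Phi,\qquad
f\big(\lambda r;\,\lambda^2(M-2q^2\ln\lambda),\,\lambda q\big)=\lambda^2f(r;M,q)\quad(\lambda>0).
\end{equation}
We consider black holes, extremal or not, so $f$ has a largest zero $r_h>0$ and $f'(r_h)\ge0$. The Hawking temperature, the horizon potential and the entropy density are $T_H=f'(r_h)/4\pi$, $\Phi_H=\Phi(r_h)$ and $s=r_h/4G$.

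Let us introduce
\begin{equation}
n(r)=\frac{f'}{2r}=1-H(q/r),\qquad g(r)=\frac{f}{r^2}.
\end{equation}
We shall use three properties of the region $r>r_h$.

(a) \emph{The function $n$ is nondecreasing and $0<n\le1$.} For $q=0$ we have $n=1$. Otherwise $n'=2q\cE/r^2>0$, while $n(r_h)\geq0$ and $n(\infty)=1$. For the metric (\ref{metric}), $n'\ge0$ is the null energy condition.

(b) \emph{The function $g$ increases strictly from $0$ to $1$.} By (a), $f=2\int_{r_h}^r\tilde r\,n\,d\tilde r<r^2n(r)$, and hence $g'=2(r^2n-f)/r^3>0$.

(c) \emph{The function $f''$ is nonincreasing, $f''\ge2$, and $\sqrt f$ is concave in $r$.} Equations (\ref{eom}) and (\ref{const}) give $f''(\infty)=2$ and
\begin{equation}\label{f3}
f'''=-\frac{4q^2}{r^3}\,\cE'(q/r)\le0 .
\end{equation}
The combination $f'^2-2ff''$ is nonnegative at $r_h$, and its derivative is $-2ff'''\ge0$. It therefore stays nonnegative, which means $(\sqrt f)''\le0$. An identity equivalent to Eq.~(\ref{f3}) is the basis of Hull's argument \cite{hull}.

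\section{The holographic entanglement entropy}\label{hee}

The entropy $S$ of an interval of length $\gamma$ is $1/4G$ times the length of the geodesic which joins its end points \cite{rt}. Along the geodesic, $r^2$ times the derivative of $x$ with respect to proper length is a constant $p$, which equals the radius of the turning point. This gives
\begin{equation}\label{width}
\gamma=\gamma(p)\equiv2p\int_p^\infty\frac{dr}{r\sqrt{f}\sqrt{r^2-p^2}}
=\int_0^\infty\frac{dw}{\sqrt w\,(1+w)\sqrt{f(p\sqrt{1+w})}},\qquad w=\frac{r^2}{p^2}-1 .
\end{equation}
Because $f'>0$, the last form shows that $\gamma'(p)<0$. The integral tends to zero as $p\to\infty$. It diverges as $p\to r_h$, since $f(r_h\sqrt{1+w})=O(w)$. Thus each $\gamma>0$ has exactly one geodesic, and $p$ is a smooth function of $(\gamma,M,q)$.

With a cutoff at $r=1/\epsilon$, and up to terms which vanish with $\epsilon$, the length is
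\begin{equation}
4GS=2\int_p^{1/\epsilon}\frac{r\,dr}{\sqrt f\sqrt{r^2-p^2}}=p\gamma+2\int_p^{1/\epsilon}\frac{\sqrt{r^2-p^2}}{r\sqrt f}\,dr .
\end{equation}
We subtract the vacuum value, $\bar S=S-\frac c3\ln(\gamma/\epsilon)$, and remove the cutoff. The result is
\begin{align}
4G\bar S&=p\gamma-2-2\ln\frac{p\gamma}{2}+U(p;M,q),\label{S}\\
U&=2\int_p^\infty\frac{\sqrt{r^2-p^2}}{r}\left(\frac1{\sqrt f}-\frac1r\right)dr
=\int_0^1\frac{\sqrt{1-\xi}}{\xi}\left[\frac{1}{\sqrt{g(p/\sqrt\xi)}}-1\right]d\xi .\label{U}
\end{align}
The last bracket and its derivatives with respect to $p$, $M$ and $q$ are $O(\xi\ln\xi)$ at small $\xi$, so we may differentiate under the integral. Comparison with Eq.~(\ref{width}) gives
\begin{equation}\label{Up}
\partial_pU=\frac2p-\gamma(p).
\end{equation}
The $p$ derivative of the right side of Eq.~(\ref{S}) is therefore $\gamma-\gamma(p)$, and the true turning point is its unique minimum. Consequently $p$ can be held fixed in any first variation. This is the Hamilton--Jacobi argument behind the known relation $\partial_\gamma S=p/4G$ \cite{myers}.

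Before using the exact formula, we compare it with perturbation theory. At large $r$, Eq.~(\ref{f}) gives $g=1-(M+2q^2\ln r)/r^2-\eta q^4/2r^4+O(r^{-6})$. The integrals which then appear in Eq.~(\ref{U}) are derivatives of the beta function. The weight $\sqrt{1-\xi}$ has integral $2/3$, and under it $\ln\xi$ has mean $2\ln2-8/3$. The weight $\xi\sqrt{1-\xi}$ has integral $4/15$, and under it $\ln \xi$ has mean $2\ln2-31/15$ and variance $811/225-\pi^2/3$. With $M_p=M+2q^2\ln(p/2)+8q^2/3$ we obtain
\begin{equation}
U=\frac{M_p}{3p^2}+\frac1{10p^4}\left[\Big(M_p-\frac35q^2\Big)^2+\Big(\frac{811}{225}-\frac{\pi^2}3+\frac{2\eta}3\Big)q^4\right]+O(p^{-6}\ln^3p).
\end{equation}
To this order the minimum of Eq.~(\ref{S}) is $U-\frac14(p\,\partial_pU)^2$, evaluated at $p=2/\gamma$. Writing $\hat M=M-2q^2(\ln\gamma-4/3)$, we find
\begin{equation}\label{series}
\bar S=\frac{c\gamma^2}{72}\hat M-\frac{c\gamma^4}{8640}\left[\hat M^2-\frac{46}5\hat Mq^2+\Big(3\pi^2-\frac{642}{25}-6\eta\Big)q^4\right]+O(\gamma^6\ln^3\gamma).
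\end{equation}
The terms in $M$ and $M^2$ agree with Ref.~\cite{src}. The term in $q^2$ does not: that paper lists a different coefficient for each model. The three metrics coincide at order $q^2$, so their entropies must coincide too. The model first enters through $\eta q^4$.

\section{Exact first law of entanglement thermodynamics}\label{law}

The energy and the charge in the interval are
\begin{equation}\label{EQ}
E=\frac{\gamma M}{16\pi G},\qquad Q=\frac{\gamma q}{4\pi G}.
\end{equation}
With this normalization, varying $f(r_h)=0$ gives the horizon law $d(E/\gamma)=T_H\,ds+\Phi_H\,d(Q/\gamma)$. In three dimensions the gauge field needs a logarithmic counterterm \cite{jensen,src}, so the energy depends on a scale $r_0$, which we have set to one. Another choice adds $\gamma q^2\ln r_0/8\pi G$ to $E$ and $q\ln r_0$ to $\Phi$. The finite $q^2$ terms in the energy of Ref.~\cite{src} are of this form. Derivatives at fixed $Q$ and $\gamma$, such as the temperature and the heat capacity, are not affected.

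We now define a positive weight on the range of radii covered by the geodesic,
\begin{equation}\label{W}
W_p(r)=\frac{\sqrt{r^2-p^2}}{r\,f(r)^{3/2}},\qquad \cN=\int_p^\infty W_p\,dr,\qquad
\langle\psi\rangle=\frac1\cN\int_p^\infty W_p\,\psi\,dr .
\end{equation}
Equations (\ref{vary}) and (\ref{U}) give $\partial_MU=\cN$ and $\partial_qU=-4\cN\langle\Phi\rangle$. Hence
\begin{equation}\label{dS}
4G\,d\bar S=\Big(p-\frac2\gamma\Big)d\gamma+\cN\big(dM-4\langle\Phi\rangle\,dq\big).
\end{equation}
The scaling in Eq.~(\ref{vary}) leaves $g$ invariant. Combined with $p\to\lambda p$, it therefore leaves $U$ invariant. Differentiating at $\lambda=1$ and using Eq.~(\ref{Up}), we get
\begin{equation}\label{scal}
p\gamma-2=\cN\big(2M-2q^2-4q\langle\Phi\rangle\big).
\end{equation}
A second identity follows from integrating Eq.~(\ref{width}) by parts. The boundary terms vanish, and
\begin{equation}\label{parts}
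\gamma=2p\int_p^\infty\frac{d\sqrt{r^2-p^2}}{r^2\sqrt f}
=2p\int_p^\infty W_p\left(\frac{f'}{2r}+\frac{2f}{r^2}\right)dr=2p\,\cN\,\langle n+2g\rangle .
\end{equation}
We insert Eq.~(\ref{scal}) in Eq.~(\ref{dS}), multiply by $\gamma/(16\pi G\cN)$, and use Eqs.~(\ref{EQ}) and (\ref{parts}). This yields the first law
\begin{equation}\label{firstlaw}
dE=T_e\,d\bar S+\Phi_e\,dQ-P\,d\gamma ,
\end{equation}
for arbitrary variations about any black hole and any interval, with
\begin{equation}\label{coeffs}
T_e=\frac{\gamma}{4\pi\cN}=\frac{p}{2\pi}\langle n+2g\rangle,\qquad
\Phi_e=\langle\Phi\rangle,\qquad P=\frac{M-2q^2}{16\pi G}.
\end{equation}
The potential conjugate to $Q$ is thus an average of the bulk potential, and differs from its value at the turning point.

The coefficient $P$ does not depend on $\gamma$. To identify it, we differentiate the scaling relation (\ref{vary}) at the horizon, which gives $r_hf'(r_h)=2M-2q^2-4q\Phi_H$. It follows that $P=T_Hs+(\Phi_HQ-E)/\gamma$, the thermal pressure of the infinite system. Finally, Eq.~(\ref{scal}) can be written as an exact Smarr relation,
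\begin{equation}\label{smarr}
E+P\gamma=T_e\,\gamma\left(\frac{\partial\bar S}{\partial\gamma}\right)_{M,q}+\Phi_eQ .
\end{equation}

\section{Flow of the entanglement temperature}\label{flow}

For short intervals, the expansion of Section \ref{hee} gives
\begin{equation}\label{uv}
T_e=\frac3{\pi\gamma}\left[1+\frac{\gamma^2}{60}\Big(\hat M-\frac{23}5q^2\Big)+O(\gamma^4\ln^2\gamma)\right],\qquad
\Phi_e=q\Big(\ln\gamma-\frac43\Big)+O(\gamma^2\ln^2\gamma),
\end{equation}
and the leading term of $T_e$ is that of Ref.~\cite{bntu}. To go further we use Chebyshev's integral inequality in the following form. Multiplying a positive weight by a nonnegative nondecreasing factor cannot lower the normalized average of a nondecreasing function. The average rises strictly if the function is strictly increasing and the factor is not constant.

Fix the black hole, take $p_1<p_2$, and set $W_{p_2}=0$ for $r<p_2$. The ratio $W_{p_2}/W_{p_1}$ vanishes below $p_2$ and equals $[(r^2-p_2^2)/(r^2-p_1^2)]^{1/2}$ above it, so it is nondecreasing. Hence $\langle\psi\rangle$ increases strictly with $p$ for every strictly increasing $\psi$. By (a) and (b) this applies to the positive function $n+2g$. For $q\ne0$ it also applies to $-q\Phi$. Since $p$ decreases with $\gamma$, we conclude that
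\begin{equation}\label{mono}
T_e\ \text{decreases strictly with }\gamma,\qquad q\Phi_e\ \text{increases strictly with }\gamma\ \ (q\neq0).
\end{equation}
The inequalities $n(p)<\langle n+2g\rangle<3$ and $f''>0$ also give
\begin{equation}\label{bounds}
T_H<\frac{f'(p)}{4\pi}<T_e<\frac{3p}{2\pi}=\frac{9}{\pi c}\,\frac{\partial S}{\partial\gamma}.
\end{equation}

As $\gamma\to\infty$, the weight $W_p$ increases to $W_{r_h}$. This function is not integrable at the horizon, where it is at least a constant times $(r-r_h)^{-1}$. Away from the horizon, $W_{r_h}(1+|\Phi|)$ is integrable. The normalized weight therefore concentrates at $r_h$, and
\begin{equation}\label{limits}
\lim_{\gamma\to\infty}T_e=\frac{r_h\,n(r_h)}{2\pi}=T_H,\qquad \lim_{\gamma\to\infty}\Phi_e=\Phi_H .
\end{equation}
The outer bounds in Eq.~(\ref{bounds}) are thus sharp. The lower one is approached for long intervals and the upper one for short intervals.

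Next we consider long intervals near extremality, at fixed $q\ne0$. Let
\begin{equation}
k^2=\frac{f''(r_h)}2,\qquad \sigma=p-r_h+\frac{f'(r_h)}{k^2},\qquad m=\frac{f'(r_h)}{k^2\sigma}\in[0,1),
\end{equation}
and send $\sigma\to0$ at fixed $m$. We put $r=p+\sigma u$. By Taylor's theorem, $f/\sigma^2\to k^2(u+1-m)(u+1)$. By (c), $f/\sigma^2\ge(u+1-m)(u+1)$ for all $u\geq 0$. Dominated convergence in Eqs.~(\ref{width}) and (\ref{W}) then gives
\begin{align}
k\sqrt{\frac{r_h\sigma}2}\;\gamma&\to\int_0^\infty\frac{du}{\sqrt{u(u+1-m)(u+1)}}=2K(m),\\
k^3\sqrt{\frac{r_h\sigma^3}2}\;\cN&\to\int_0^\infty\frac{\sqrt u\,du}{[(u+1-m)(u+1)]^{3/2}}
=2\int_0^{\pi/2}\frac{\sin^2\vartheta\cos^2\vartheta\,d\vartheta}{(1-m\sin^2\vartheta)^{3/2}}\equiv J(m).
\end{align}
Here $u=\cot^2\vartheta$, and $K(m)=\int_0^{\pi/2}(1-m\sin^2\vartheta)^{-1/2}d\vartheta$ is the complete elliptic integral. Since $T_H=k^2\sigma m/4\pi$ and $T_e=\gamma/4\pi\cN$, we obtain the crossover in parametric form,
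\begin{equation}\label{cross}
r_hT_H\gamma^2\to\frac{2mK(m)^2}{\pi},\qquad r_hT_e\gamma^2\to\frac{4K(m)^3}{\pi J(m)} .
\end{equation}
The constant $k$ has cancelled, so the curve is the same for every Lagrangian. The crossover takes place at $\gamma\sim(r_hT_H)^{-1/2}$, which is much shorter than $1/T_H$. The extremal black hole has $m=0$, where $K=\pi/2$ and $J=\pi/8$, and so
\begin{equation}\label{third}
\lim_{\gamma\to\infty}s\,T_e\,\gamma^2=\frac{2\pi c}{3}\qquad(T_H=0).
\end{equation}
In the charged ground state the entanglement temperature thus falls as $\gamma^{-2}$, whereas in the vacuum it falls as $\gamma^{-1}$.

\section{Stability of the entanglement thermodynamics}\label{stab}

We turn to the heat capacity of the interval,
\begin{equation}
C_e=\left(\frac{\partial E}{\partial T_e}\right)_{Q,\gamma}=-\left[T_e^2\left(\frac{\partial^2\bar S}{\partial E^2}\right)_{Q,\gamma}\right]^{-1}.
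\end{equation}
This differs from the capacity of entanglement \cite{cap}, which is a variance and so cannot be negative. For $q=0$, the sign of $C_e$ can be read from the closed form of the BTZ entropy \cite{rt}, written as $\bar S=\frac c3\sum_{j\ge1}\ln(1+M\gamma^2/4\pi^2j^2)$. For $q\ne0$ we reduce the question to an inequality among three integrals, and then prove that inequality.

We use the variable $w$ of Eq.~(\ref{width}) and define
\begin{equation}
h(w)=\frac{f(p\sqrt{1+w})}{f(p)},\qquad \omega=\frac1{1+w},\qquad \tau=1-\omega,\qquad \phi=\frac wh,\qquad d\mu=\frac{dw}{w^{1/2}h^{3/2}} .
\end{equation}
By (a), $h$ is increasing and convex, with $h(0)=1$. By (b),
\begin{equation}\label{adef}
a\equiv h'(0)=\frac{pf'(p)}{2f(p)}>1 .
\end{equation}
The three integrals are
\begin{equation}
X=\int_0^\infty\omega\,d\mu,\qquad Y=\int_0^\infty h'\,d\mu,\qquad Z=\int_0^\infty\omega\phi\,d\mu .
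\end{equation}
Differentiating Eqs.~(\ref{width}) and (\ref{U}), with $p$ and $M$ regarded as independent, gives
\begin{equation}
\partial_M\gamma=\frac{X}{2f(p)^{3/2}},\qquad \partial_p\gamma=-\frac{Y}{p\,f(p)^{1/2}},\qquad \partial_M^2U=\frac{3pZ}{4f(p)^{5/2}} .
\end{equation}
At fixed $\gamma$ we have $4G\,\partial_M\bar S=\partial_MU$ and $dp/dM=-\partial_M\gamma/\partial_p\gamma$. Also, $\partial_p\partial_MU=-\partial_M\gamma$ by Eq.~(\ref{Up}). Therefore
\begin{equation}\label{hess}
4G\left(\frac{\partial^2\bar S}{\partial M^2}\right)_{q,\gamma}=\partial_M^2U+\frac{(\partial_M\gamma)^2}{\partial_p\gamma}
=-\frac{p\,\Delta}{4f(p)^{5/2}},\qquad \Delta\equiv\frac{X^2}Y-3Z .
\end{equation}
We have to show that $\Delta>0$.

\subsection{Reduction to a single integral}

Let $X_w$, $Z_w$ and $N_w$ be the integrals of $\omega\,d\mu$, $\omega\phi\,d\mu$ and $d\mu$ over $[0,w]$. We truncate $Y$ with an added boundary term,
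\begin{equation}\label{Yw}
Y_w=\int_0^wh'\,d\mu+\frac{2}{\sqrt{w\,h(w)}}=\frac2{\sqrt w}+\int_0^w\frac{1-h(\tilde w)^{-1/2}}{\tilde w^{3/2}}\,d\tilde w ,
\end{equation}
where the second form follows by parts. Then $dY_w=-d\mu/\phi$. The combination $X_w^2/Y_w-3Z_w$ tends to zero as $w\to0$ and to $\Delta$ as $w\to\infty$. Integrating its derivative, we find
\begin{equation}\label{ric}
\Delta=\int_0^\infty\left(2\rho\,\omega+\frac{\rho^2}\phi-3\omega\phi\right)d\mu,\qquad \rho=\frac{X_w}{Y_w}.
\end{equation}

If $h$ is linear on $[0,w]$, direct integration gives $N_w=2\sqrt{\phi(w)}$ and $Y_w=2/\sqrt{\phi(w)}$. A convex $h$ lies below its chord on $[0,w]$. Lowering $h$ raises $N_w$, and by the second form of Eq.~(\ref{Yw}) it lowers $Y_w$. Hence $N_w/Y_w\ge\phi(w)$. In terms of the running average $\bar\omega=X_w/N_w$, this says that $\rho\ge\bar\omega\phi$. Equation (\ref{ric}) now gives
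\begin{equation}\label{single}
\Delta\ge\int_0^\infty\frac{\sqrt w}{h^{5/2}}\;b\;dw,\qquad b=\bar\omega^2+2\bar\omega\omega-3\omega .
\end{equation}
At small $w$ we have $\bar\omega=1-w/3+O(w^2)$, and so $b=-w/3+O(w^2)$. The integrand is thus negative at first, and we must show that larger $w$ makes up for this.

\subsection{A lower bound on the integrand}

The ratio $h/(1+aw)$ is nondecreasing, because $(1+aw)h'-ah$ vanishes at $w=0$ and has derivative $(1+aw)h''\ge0$. The weight $w^{-1/2}(1+aw)^{-3/2}dw$ is therefore $d\mu$ times a nondecreasing factor. By Chebyshev's inequality, $1-\bar\omega$ is at most the average of $\tau$ over $[0,w]$ with this new weight. Let us set
\begin{equation}
v^2=\frac{aw}{1+aw},\qquad \zeta=\Big(1-\frac1a\Big)v^2\in[0,1),\qquad\text{so that}\qquad \tau=\frac{v^2}{a(1-\zeta)},\qquad v^2=\zeta+\tau(1-\zeta).
\end{equation}
The new weight is proportional to $dv$. Expanding $\tau$ in powers of $v$ and averaging term by term, we get
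\begin{equation}
1-\bar\omega\le\tau(1-\zeta)\sum_{j\ge0}\frac{\zeta^j}{2j+3}
=\tau\Big[\frac13-\sum_{j\ge1}\frac{2\zeta^j}{(2j+1)(2j+3)}\Big]\le\theta\tau,\qquad \theta\equiv\frac13-\frac{2\zeta}{15}.
\end{equation}
Since $b$ increases with $\bar\omega$ for $\bar\omega\geq0$, we may substitute $1-\theta\tau$ for $\bar\omega$. Using $\theta(2+\theta)\ge\frac79-\frac{16}{45}\zeta$, and then $\zeta=v^2-\tau(1-\zeta)$, we find
\begin{equation}\label{bbound}
\frac b\tau\ge1-4\theta+\tau\theta(2+\theta)\ge-\frac13+\frac{8\zeta}{15}+\tau\Big(\frac79-\frac{16\zeta}{45}\Big)
=A+\frac{11+8\zeta}{45}\,\tau,\qquad A\equiv\frac8{15}\Big(v^2-\frac58\Big).
\end{equation}

Now let $y=r/p=\sqrt{1+w}$. The measure becomes
\begin{equation}\label{meas}
\sqrt w\,\tau\,dw=2^{5/2}(y-1)^{3/2}\chi(y)\,dy,\qquad \chi(y)=\frac1y\Big(\frac{y+1}2\Big)^{3/2}.
\end{equation}
We claim that $\chi\,b/\tau\ge A$ everywhere. Suppose first that $A\le0$. Then $w\le aw\le5/3$, so $y<2$. On $[1,2]$ we have $\chi\le1$, since $\chi(1)=1$ and $\chi'/\chi=(y-2)/[2y(y+1)]$. Hence $\chi\,b/\tau\ge\chi A\ge A$. Suppose next that $A>0$. Since $A<1/5<11/45$, Eq.~(\ref{bbound}) gives $b/\tau\ge A(1+\tau)$. The claim then follows from
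\begin{equation}
\frac1\chi\le\frac{2y}{y+1}=1+\frac{y^2-1}{(y+1)^2}\le1+\tau .
\end{equation}

Finally, we put $z=a(y-1)$. Then $aw=z(y+1)\ge2z$, and so $v^2\ge2z/(1+2z)$. Equations (\ref{single}) and (\ref{meas}) lead to
\begin{equation}\label{zint}
\Delta\ge\frac8{15}\Big(\frac2a\Big)^{5/2}\int_0^\infty\frac{z^{3/2}}{h^{5/2}}\left(\frac{2z}{1+2z}-\frac58\right)dz .
\end{equation}

\subsection{Positivity of the heat capacity}

So far we have used only (a) and (b). By (c), $\sqrt h$ is a concave function of $z$, and its value and slope at $z=0$ both equal one. It follows that $\Lambda(z)=(1+z)/\sqrt h$ is nondecreasing, with $\Lambda(0)=1$. Indeed, $\sqrt h-(1+z)\partial_z\sqrt h$ vanishes at $z=0$ and has derivative $-(1+z)\partial_z^2\sqrt h\ge0$.

We write $h^{-5/2}=\Lambda^5(1+z)^{-5}$ in Eq.~(\ref{zint}). The bracket is negative for $z<5/6$ and positive for $z>5/6$. Replacing $\Lambda(z)$ by the constant $\Lambda(5/6)\ge1$ can therefore only lower the integral. The remaining integral contains no parameters. With $z=(1+\nu)/(1-\nu)$ it is
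\begin{align}
\int_0^\infty\frac{z^{3/2}}{(1+z)^5}\left(\frac{2z}{1+2z}-\frac58\right)dz
&=\frac1{16}\int_{-1}^1(1-\nu^2)^{3/2}\left(\frac{11}8-\frac{4}{3+\nu}\right)d\nu\nonumber\\
&\ge\frac1{16}\int_{-1}^1(1-\nu^2)^{3/2}\left(\frac1{24}-\frac{\nu^2}6\right)d\nu=\frac\pi{3072}.
\end{align}
In the second line we kept the even part of $4/(3+\nu)$, which is $12/(9-\nu^2)\le\frac43+\frac16\nu^2$. We also used that $(1-\nu^2)^{3/2}$ and $\nu^2(1-\nu^2)^{3/2}$ have integrals $3\pi/8$ and $\pi/16$. The result is positive, and so $\Delta\ge(\pi/5760)(2/a)^{5/2}$. Substituting this in Eq.~(\ref{hess}) and using Eq.~(\ref{adef}), we arrive at
\begin{equation}\label{main}
\left(\frac{\partial^2\bar S}{\partial M^2}\right)_{q,\gamma}\le-\frac{\pi c}{4320}\,\frac1{p^{3/2}f'(p)^{5/2}}<0,
\qquad\text{and hence}\qquad 0<C_e<\infty .
\end{equation}
This holds for every Lagrangian of Section \ref{bh}, every black hole and every $\gamma>0$. At fixed $Q$ and $\gamma$ the curve $T_e(\bar S)$ has a positive slope everywhere, so it has no van der Waals loop and no critical point.

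Concavity also controls finite changes of state. For two black holes with the same charge and $E_1<E_2$, and for any interval, it gives
\begin{equation}\label{clausius}
T_e(E_1)\,(\bar S_2-\bar S_1)<E_2-E_1<T_e(E_2)\,(\bar S_2-\bar S_1).
\end{equation}
This is an all-orders replacement for the second order inequality $(3/\pi\gamma)\bar S<E$ of Ref.~\cite{src}. The reference state cannot be replaced by the neutral vacuum. By Eq.~(\ref{series}), $(3/\pi\gamma)\bar S-E\simeq\gamma q^2(\frac43-\ln\gamma)/8\pi G$, which is positive for short intervals. A change of $r_0$ only shifts the constant $\frac43$. The ratio $(E_2-E_1)/(\bar S_2-\bar S_1)$ is the fixed-charge analogue of the temperatures of Refs.~\cite{src,kimpark}. It is the harmonic mean of $T_e$ over $M_1\le M\le M_2$, so it decreases strictly with $\gamma$ and increases strictly with $M_2$.

We close by showing that the null energy condition is not enough for Eq.~(\ref{main}). Fix $a>1$ and a small $w_0>0$. Let $h=1+aw$ up to $w_0$, and continue it linearly with a large slope $a_1$. Then $f=p^2h/a_1$ describes an asymptotically AdS black hole, with its horizon at $w=-1/a$, which satisfies (a) and (b). Equation (\ref{hess}) applies to the family obtained by subtracting a constant from $f$. As $a_1\to\infty$, the integrals $(X,Y,Z)$ tend to $(X_{w_0},Y_{w_0},Z_{w_0})$. On $[0,w_0]$ we have $\rho=\bar\omega\phi$ exactly, and therefore
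\begin{equation}
\Delta\to\int_0^{w_0}\frac{\sqrt w}{h^{5/2}}\,b\,dw=-\frac2{15}w_0^{5/2}+O(w_0^{7/2})<0 .
\end{equation}
The sign survives a slight convex smoothing of the corner. Such a geometry obeys the null energy condition and yet has an interval with $C_e<0$. In NLED it is excluded by Eq.~(\ref{f3}).

\section{Conclusion}\label{concl}

We have shown that an interval of any length, in the state dual to a generalized charged BTZ black hole, obeys a first law of the ordinary form. Its pressure is the thermal pressure, and its temperature and potential are explicit bulk averages which move monotonically to their horizon values. Near extremality the temperature follows a curve which does not depend on the electrodynamics. The heat capacity at fixed charge is positive at all sizes. The flow of the temperature needs only the null energy condition, whereas stability also uses the fact that the electric field grows with the displacement.

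These results concern the classical Ryu--Takayanagi entropy of static solutions on a line. On a circle they apply as long as the connected geodesic is the minimal surface, that is, below the entanglement plateau \cite{plateau}. We have made no claim about stability under changes of the charge, which depends on the scale $r_0$ in the definition of the energy. The extension to rotating charged solutions and to strips in higher dimensions is left open.

\end{document}
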